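\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Alignment without Decoupling for Any Number of Higgs Doublets:\\
General Solution and a New Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Higgs boson with Standard Model couplings can coexist with other light scalars if it is aligned with the vacuum in field space. We study this possibility for $N$ doublets with arbitrary, possibly CP-violating, couplings. Every positive quartic potential has at least $N$ aligned directions, and each becomes the absolute minimum above an explicit weak-scale threshold on the mass parameters. Departures from alignment obey an optimal inequality, independent of $N$, which the tree-level MSSM saturates. We then find all quartic potentials that are aligned for arbitrary mass parameters. Among them, the one-loop bosonic mixing with degenerate non-standard neutral scalars vanishes if and only if there is a $U(N)$ or $USp(N)$ family symmetry. The symplectic models start at $N=4$ and are missing from the existing classification of natural alignment. They need no inert parity, and for $N\ge6$ they admit CP violation. We also give the alignment condition in the MSSM and the NMSSM to all orders in the QCD corrections to the leading top-stop contribution.
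\end{abstract}

\maketitle

\section{Introduction}

The couplings of the 125 GeV Higgs boson \cite{discovery} agree so far with those of the Standard Model (SM). In a theory with several Higgs doublets, such agreement indicates that one mass eigenstate points along the vacuum expectation value (VEV), $v\approx246$ GeV. This alignment is automatic when the other scalars are heavy. For direct searches the more interesting case is that in which they are light.

Alignment without decoupling was noticed by Gunion and Haber \cite{GH} in the two-Higgs-doublet model (2HDM) and explored in Ref.~\cite{CGT}. Carena, Low, Shah and Wagner \cite{CLSW} reduced it, in the CP-conserving 2HDM, to two cubic equations for $\tan\beta$. They solved these for $\lambda_{6,7}=0$ and for small $\lambda_{6,7}$, and applied them to the minimal and next-to-minimal supersymmetric models (MSSM and NMSSM). The supersymmetric analysis was refined in Ref.~\cite{CHLSW}, and leading two-loop terms were added in Ref.~\cite{HHS}. For $N$ doublets (NHDM), alignment is known to amount to the vanishing of certain quartic couplings in the Higgs basis \cite{BHRS}. This criterion tests a given vacuum. It leaves open whether a given quartic potential has aligned vacua, how many, and whether they are stable.

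A stronger requirement, called natural alignment, is that alignment hold for all values of the mass parameters, and hence of $\tan\beta$. Dev and Pilaftsis \cite{DP} found three symmetries that achieve this in the 2HDM. Pilaftsis \cite{P} extended them to $Sp(2N)$, $SU(N)$ and $SO(N)\times{\rm CP}$, the last for real mass parameters only, and presented these as the complete list for non-inert doublets. All three leave an unbroken inert parity in the Higgs basis. In the 2HDM they also forbid explicit CP violation \cite{DPY}.

In this work we treat both problems for all $N$, starting from the fact that aligned vacua are the critical points of the quartic coupling as a function of the vacuum direction. Special cases of this fact underlie alignment in scale-invariant models \cite{GW} and in models with VEV-preserving soft breaking \cite{VIL}. The same critical points are used to test boundedness from below \cite{BFB}. We show that aligned vacua always exist, bound their number, give a condition for their absolute stability, and derive an optimal bound on misalignment. Our main result is the classification of natural alignment in Sec.~\ref{sec:nat}. It contains an infinite family of models, Eq.~(\ref{usp}), protected by a symmetry that is not on the list of Ref.~\cite{P}.

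Section \ref{sec:over} fixes the notation. Section \ref{sec:align} contains the general analysis, which is made explicit for two doublets in Sec.~\ref{sec:2hdm}. Natural alignment is classified in Sec.~\ref{sec:nat}, supersymmetric models are treated in Sec.~\ref{sec:susy}, and we conclude in Sec.~\ref{sec:concl}.

\section{Overview of NHDM}
\label{sec:over}

\subsection{Scalar Potential}

Take $N\ge2$ doublets $\Phi_a=(y_a,x_a)^T$, and collect their charged and neutral components into vectors $y,x\in\C^N$. We write $\Phi^\dagger\Phi=|x|^2+|y|^2$ and $|xy\rangle=x\otimes y$. A product of two doublets is the sum of an isotriplet, symmetric in the family indices, and an isosinglet, antisymmetric in them. The general renormalizable potential is therefore
\be
\label{V}
V=Y_{ab}\Phi_a^\dagger\Phi_b+V_4\ ,\qquad
V_4=\tfrac12\langle xx|T|xx\rangle+\tfrac12\langle yy|T|yy\rangle+\langle xy|T+S|xy\rangle\ .
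\ee
Here $Y$, $T$ and $S$ are arbitrary Hermitian operators on $\C^N$, ${\rm Sym}^2\C^N$ and $\Lambda^2\C^N$, respectively. We assume $V_4>0$ for $\Phi\neq0$, except in Secs.~\ref{sec:dep} and \ref{sec:susy}, where this is not needed.

A neutral vacuum has $y=0$ and $x=vz/\sqrt2$, with $z$ a unit vector. Define a real function $\lambda(z)$ and a vector $F(z)$ by
\be
\lambda(z)=\langle zz|T|zz\rangle\ ,\qquad w^\dagger F(z)=\langle wz|T|zz\rangle\quad\mbox{for all }w\ .
\ee
Then $F=\lambda z+F_\perp$, where $F_\perp$ lies in the orthogonal complement $z^\perp$. Since $\lambda$ does not depend on the phase of $z$, it is a function on $\CP^{N-1}$. The minimization condition is
\be
\label{min}
Yz=-\tfrac12v^2F(z)\ .
\ee
It leaves free the block $Y_\perp$ of $Y$ on $z^\perp$, which plays the role of $m_A^2$.

\subsection{Higgs Couplings}

Set $x=(vz+\delta)/\sqrt2$. The neutral mass matrix is the real bilinear form
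\be
{\cal M}^2(\delta,\delta')=\re\left[\delta^\dagger Y\delta'+v^2\langle\delta z|T|\delta'z\rangle+\tfrac12v^2\langle\delta\delta'|T|zz\rangle\right] .
\ee
Taking $\delta'=z$ and using Eq.~(\ref{min}) gives ${\cal M}^2(\delta,z)=v^2\re\delta^\dagger F$, that is,
\be
\label{Mz}
{\cal M}^2z=v^2F(z)\ .
\ee
The fluctuation along $z$ couples to gauge bosons and fermions as the SM Higgs does. A mass eigenstate with unit eigenvector $\delta_i$ couples to $WW$ and $ZZ$ with relative strength $\kappa_i=\re z^\dagger\delta_i$. Hence
\be
\label{sum}
\sum_i\kappa_i^2=1\ ,\qquad\sum_i\kappa_i^2m_i^2=\lambda v^2\ ,\qquad\sum_i\kappa_i^2m_i^4=(\lambda^2+|F_\perp|^2)v^4\ .
\ee
The second relation is the sum rule of Langacker and Weldon \cite{LW}.

\section{Alignment without Decoupling}
\label{sec:align}

\subsection{Derivation of the Condition for Alignment}

Alignment means that $z$ is an eigenvector of ${\cal M}^2$. By Eq.~(\ref{Mz}) this is equivalent to $F_\perp=0$. On the other hand, for a unit vector $w\in z^\perp$,
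\be
\label{grad}
\frac{d}{d\theta}\lambda(z\cos\theta+w\sin\theta)\Big|_{\theta=0}=4\re w^\dagger F_\perp\ .
\ee
The necessary and sufficient condition for alignment is thus
\be
\label{C}
{\rm(C)}:\qquad z\mbox{ is a critical point of }\lambda\mbox{ on }\CP^{N-1}\ .
\ee
The aligned state then has $m_h^2=\lambda(z)v^2$, and $Y=-\frac12m_h^2zz^\dagger+Y_\perp$ with $Y_\perp$ arbitrary. For $N=2$ and real parameters, the two components of $v^2F=m_h^2z$ are the conditions (C1) and (C2) of Ref.~\cite{CLSW}.

\subsection{Existence and Number of Solutions}

By the Lusternik--Schnirelmann theorem \cite{LS}, a smooth function on $\CP^{N-1}$ has at least $N$ critical points. No relation among the quartic couplings is needed for solutions of (C) to exist.

For an upper bound we use the method of Ref.~\cite{CHKS}. Replace $\bar z$ by an independent vector $w$, so that $\langle zz|T|zz\rangle$ becomes a polynomial $t(w,z)$ of bidegree $(2,2)$. Let $D\subset\CP^{N-1}\times\CP^{N-1}$ be the union of the hypersurfaces $t=0$ and $w^Tz=0$. For generic Hermitian $T$ they are smooth and transverse, by Bertini's theorem and the Zariski density of Hermitian matrices.

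Each solution of (C) gives a distinct zero of $d\log[t/(w^Tz)^2]$, a section of the bundle of one-forms with logarithmic poles on $D$. Its residues are $1$ and $-2$, so it has no zero on $D$. Its zero set is then a compact subvariety of the affine complement of $D$, and is finite. The number of zeros is at most the top Chern number of the bundle,
\be
D_N=[a^{N-1}b^{N-1}]\ \frac{(1-a)^N(1-b)^N}{(1-a-b)(1-2a-2b)}\ ,
\ee
where the bracket extracts a coefficient. Substituting $a=s/(1+s)$ and $b=u/(1+u)$ in the corresponding residue turns this into the coefficient of $(su)^{N-1}$ in $(1-su)^{-1}[(1-s)(1-u)-4su]^{-1}$. The number of aligned directions therefore satisfies
\be
\label{count}
N\ \le\ n_{\rm al}\ \le\ D_N=\sum_{n=0}^{N-1}\sum_{k=0}^n\binom nk^24^k=6,\,39,\,284,\dots
\ee
for $N=2,3,4,\dots$. The lower bound holds for all couplings and the upper bound for generic ones.

Existence does not imply the absence of tuning. The critical value must equal $m_h^2/v^2\approx0.26$, and $z$ must be an eigenvector of $Y$. The second requirement will be removed in Sec.~\ref{sec:nat}.

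\subsection{Stability of the Aligned Vacuum}

We next show that every solution of (C) can be the true vacuum without decoupling. We use the Bernstein--Szeg\H{o} inequality \cite{BE}: a real trigonometric polynomial $p$ of degree at most $n$, with $|p|\le L$, satisfies
\be
\label{BS}
p'^2+n^2p^2\le n^2L^2\ .
\ee
Let $\Delta$ be the difference between the largest and smallest values of $2V_4$ on the sphere $\Phi^\dagger\Phi=1$, charged directions included. Let $z$ solve (C) and put $\lambda=\lambda(z)$.

After a gauge rotation, any field configuration reads $\Phi=r(\hat h\cos\theta+\hat w\sin\theta)$ with $0\le\theta\le\pi/2$. Here $\hat h$ has $(y,x)=(0,z)$, and $\hat w$ is a unit configuration with $x,y\in z^\perp$. The function $\hat\lambda(\theta)=2V_4/r^4$ is a trigonometric polynomial of degree at most four, with $\hat\lambda(0)=\lambda$. It has $\hat\lambda'(0)=0$, by (C) and because $V_4$ has no term linear in $y$.

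Applying Eq.~(\ref{BS}) twice gives $|\hat\lambda''|\le8\Delta$, so $\hat\lambda\ge\lambda-4\Delta\theta^2$. Since $\theta\cos\theta\le\sin\theta$, the positive number $\ell=\min(\lambda,\hat\lambda)$ obeys
\be
\ell\ge\ell\cos^2\theta\ge\lambda\cos^2\theta-4\Delta\sin^2\theta\ .
\ee
Suppose now that all eigenvalues of $Y_\perp$ satisfy
\be
\label{stab}
Y_\perp>2\Delta v^2\ .
\ee
Then
\be
V\ge-\tfrac12v^2r^2(\lambda\cos^2\theta-4\Delta\sin^2\theta)+\tfrac12\hat\lambda r^4\ge\tfrac12\ell\,(r^4-v^2r^2)\ge-\tfrac18\lambda v^4\ ,
\ee
and the first inequality is strict for $r\sin\theta\neq0$. The right-hand side is the energy of the aligned vacuum. Equation~(\ref{stab}) thus suffices to make it the unique absolute minimum, up to gauge transformations. For $\Delta=0.3$ the threshold is about $(190\ {\rm GeV})^2$.

\subsection{Departure from Alignment}
\label{sec:dep}

Consider now any neutral vacuum. Let $\lambda_-$ and $\lambda_+$ be the minimum and maximum of $\lambda$ on $\CP^{N-1}$, and set $m_\pm^2=\lambda_\pm v^2$. Apply Eq.~(\ref{BS}), with $n=4$, to $\lambda-\frac12(\lambda_++\lambda_-)$ on the circle of Eq.~(\ref{grad}), with $w$ along $F_\perp$. This gives
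\be
\label{Fbound}
|F_\perp|^2\le(\lambda_+-\lambda)(\lambda-\lambda_-)\ ,
\ee
which by Eq.~(\ref{sum}) is the same as
\be
\label{moment}
\sum_i\kappa_i^2\,(m_i^2-m_-^2)(m_i^2-m_+^2)\le0\ .
\ee
If all states other than $h$ with $\kappa_i\ne0$ have mass at least $M>m_+$, it follows that
\be
\label{dep}
\frac{1-\kappa_h^2}{\kappa_h^2}\le\frac{(m_h^2-m_-^2)(m_+^2-m_h^2)}{(M^2-m_-^2)(M^2-m_+^2)}\ .
\ee

For given $m_\pm$ this bound is optimal. In the standard 2HDM notation \cite{CLSW}, take $\lambda_1=\lambda_2=\lambda_+$, $\lambda_3+\lambda_4=2\lambda_--\lambda_+$ and $\lambda_{5,6,7}=0$. Then $\lambda=\lambda_+c_{2\beta}^2+\lambda_-s_{2\beta}^2$, and equality holds for all $\beta$, with $M=m_H$. The tree-level MSSM is the case $m_-=0$, $m_+=m_Z$. Its familiar relation $c_{\beta-\alpha}^2=m_h^2(m_Z^2-m_h^2)/[m_A^2(m_H^2-m_h^2)]$ is therefore the extreme case of an inequality valid in every NHDM.

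One may eliminate $m_\pm$ altogether. Boundedness from below requires $\lambda_-\ge0$. The gauge-singlet two-particle state of the doublet $z^\dagger\Phi$ has the tree-level $s$-wave amplitude $a_0=-3\lambda(z)/16\pi$ \cite{LQT}, for any $z$. Thus $|a_0|\le1/2$ requires $m_+\le m_U=v\sqrt{8\pi/3}\approx712$ GeV. The right-hand side of Eq.~(\ref{dep}) decreases with $m_-$ and increases with $m_+$, so for $M>m_U$
\be
\frac{1-\kappa_h^2}{\kappa_h^2}\le\frac{m_h^2\,(m_U^2-m_h^2)}{M^2\,(M^2-m_U^2)}\ .
\ee
This gives $1-\kappa_h^2<0.016$ for $M=1$ TeV and $1-\kappa_h^2<6\times10^{-4}$ for $M=2$ TeV, for any $N$. The second sum rule in Eq.~(\ref{sum}) alone would give $0.5$ and $0.12$. Limits of this kind have been obtained from numerical scans of the 2HDM \cite{scans}.

\section{Alignment in General 2HDM}
\label{sec:2hdm}

For two doublets, (C) can be solved without expanding in $\lambda_{6,7}$ or assuming CP invariance. Put $z=(c_\beta,s_\beta e^{i\xi})$ and $\vec n=(s_{2\beta}\cos\xi,\,s_{2\beta}\sin\xi,\,c_{2\beta})$. Then $\lambda=\frac14(\lambda_1+\lambda_2)+2\vec b\cdot\vec n+\vec n\cdot{\cal C}\vec n$, where
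\be
\vec b=\frac12\begin{pmatrix}\re(\lambda_6+\lambda_7)\\-\im(\lambda_6+\lambda_7)\\\frac12(\lambda_1-\lambda_2)\end{pmatrix},\qquad
{\cal C}=\frac12\begin{pmatrix}\lambda_{34}+\re\lambda_5&-\im\lambda_5&\re\lambda_{67}\\-\im\lambda_5&\lambda_{34}-\re\lambda_5&-\im\lambda_{67}\\\re\lambda_{67}&-\im\lambda_{67}&\frac12(\lambda_1+\lambda_2)\end{pmatrix},
\ee
with $\lambda_{34}=\lambda_3+\lambda_4$ and $\lambda_{67}=\lambda_6-\lambda_7$. Condition (C) becomes $(u-{\cal C})\vec n=\vec b$, with a Lagrange multiplier $u$. This equation is familiar from the stability analysis of Ref.~\cite{BFB}. In the eigenbasis of ${\cal C}$, with eigenvalues $c_i$,
\be
\label{secular}
n_i=\frac{b_i}{u-c_i}\ ,\qquad\sum_{i=1}^3\frac{b_i^2}{(u-c_i)^2}=1\ ,
\ee
and every real root gives an aligned vacuum with
\be
\tan^2\beta=\frac{1-\vec n\cdot\hat e_3}{1+\vec n\cdot\hat e_3}\ ,\qquad\frac{m_h^2}{v^2}=\frac{\lambda_1+\lambda_2}4+u+\vec b\cdot\vec n\ ,
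\ee
where $\hat e_3$ is the original third axis.

For generic couplings the sum in Eq.~(\ref{secular}) is convex between its three poles. There is one root on each outer interval and at most two on each inner one. All six occur for small $\vec b$, so both bounds in Eq.~(\ref{count}) are attained. If $\vec b$ is orthogonal to an eigenspace, $u$ may also equal that eigenvalue, with the corresponding component of $\vec n$ constrained only by $|\vec n|=1$. The solution of Ref.~\cite{CLSW} for $\lambda_{6,7}=0$ is of this type.

\section{Natural Alignment in General NHDM}
\label{sec:nat}

We call $V_4$ \emph{naturally aligned} if every neutral minimum is aligned, for every Hermitian $Y$. As in the classification of Ref.~\cite{P}, Yukawa couplings are neglected.

\subsection{Alignment for Arbitrary Mass Parameters}

Any $z$ is a local minimum for some $Y$: impose Eq.~(\ref{min}) and take $Y_\perp$ large. By (C), natural alignment is then equivalent to $\lambda(z)$ being a constant $\lambda$. The polynomial $\langle zz|T|zz\rangle$ determines $T$, so this means $T=\lambda\cdot1$. The operator $S$ is not restricted at all. With $\Phi_a\!\cdot\!\Phi_b=y_ax_b-x_ay_b$, the naturally aligned potentials are exactly
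\be
\label{nat}
V_4=\frac\lambda2(\Phi^\dagger\Phi)^2+\sum_{a<b,\ c<d}B_{ab,cd}\,(\Phi_a\!\cdot\!\Phi_b)^*(\Phi_c\!\cdot\!\Phi_d)\ ,
\ee
where $B=(S-\lambda)/2$ is Hermitian. For $N=2$ this is the $SU(2)$-symmetric potential of Ref.~\cite{DP}. In general it has $1+\binom N2^2$ real couplings, namely 10 for $N=3$ and 37 for $N=4$, whereas $SU(N)$ allows two.

Write the second term of Eq.~(\ref{nat}) as $y^\dagger J_xy$. The Hermitian matrix $J_x$ is linear in $x$ and in $\bar x$, and $J_xx=0$. For unit $z$ define
\be
K_z=(\lambda+J_z)\big|_{z^\perp}\ .
\ee
The non-standard neutral and charged scalars have the mass matrices $Y_\perp+\frac12\lambda v^2$ and $Y_\perp+\frac12v^2K_z$.

\subsection{Radiative Corrections}
\label{sec:loop}

We now ask which of the potentials (\ref{nat}) stay aligned at one loop, without assuming any symmetry. Take the non-standard neutral scalars to be degenerate, $Y_\perp=M^2\cdot1$, and add the bosonic one-loop potential $V_1$ \cite{CW}, in Landau gauge and at the $\overline{\rm MS}$ scale $Q$.

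For $\delta\in z^\perp$, let $\tau(r)$ be the derivative of $V_1$ along $\delta$ at $x=rz$. The minimization condition is $2r\re\delta^\dagger Yz+\tau=0$. Using it to eliminate $Y$, the zero-momentum mixing of $h$ with $\delta$ is
\be
{\cal M}^2_{h\delta}=\frac12\left(\tau'-\frac\tau r\right)=r^2\frac{\partial(\tau/r)}{\partial r^2}\qquad\mbox{at }r^2=v^2/2\ .
\ee
To this order $\tau$ can be computed with the tree-level $Y$. Gauge boson and neutral scalar loops are then even under $\delta\to-\delta$ and do not contribute. The charged mass matrix is $Y+\lambda|x|^2+J_x$, and its derivative along $\delta$ is $r\,\partial_\delta J_z$. Differentiating $J_zz=0$ gives $z^\dagger(\partial_\delta J_z)z=0$, so the Goldstone boson drops out. Hence
\be
\frac\tau r=\frac1{16\pi^2}\tr\left[\phi(M^2+r^2K_z)\,\partial_\delta J_z\right],\qquad\phi(s)=s\left(\ln\frac s{Q^2}-1\right),
\ee
with the trace taken on $z^\perp$, and
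\be
\label{mix}
{\cal M}^2_{h\delta}=\frac{v^2}{32\pi^2}\tr\left[K_z\ln\frac{M^2+\frac12v^2K_z}{Q^2}\ \partial_\delta J_z\right].
\ee
Expand at large $M$ and use $(k+1)\tr[K_z^k\partial_\delta J_z]=\partial_\delta\tr K_z^{k+1}$. The mixing vanishes for all $z$, $\delta$ and large $M$ if and only if $\tr K_z^k$ is constant for all $k\ge2$. These traces determine the eigenvalues, so the condition is that \emph{the spectrum of $K_z$ be independent of $z$}.

This is a Hermitian analog of the Osserman condition on curvature tensors, and we use the topological approach introduced for that problem \cite{Chi}. If the spectrum is constant, the eigenspaces of $K_z$ split the bundle $z^\perp$ over $\CP^{N-1}$ into complex subbundles. This bundle is the tangent bundle tensored with a line bundle. A theorem of Glover, Homer and Stong \cite{GHS} states that the tangent bundle of $\CP^{N-1}$ splits nontrivially into complex subbundles only for even $N$, and then only into two summands, of ranks $1$ and $N-2$. Therefore
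\be
J_z=\rho\,(|z|^2-zz^\dagger)+\sigma R(z)\ ,
\ee
where either $\sigma=0$, or $N$ is even and $R(z)/|z|^2$ is a rank-one orthogonal projector with $R(z)z=0$.

It remains to find $R$. Its entries are polynomials of bidegree $(1,1)$ in $(z,\bar z)$, and its $2\times2$ minors vanish identically. By unique factorization, $R=pq^T$ for polynomial vectors $p$ and $q$, where the entries of $p$ have no common factor. Hermiticity then gives $R=f\,pp^\dagger$ with $f$ a polynomial. By counting degrees, $p$ is constant, linear in $z$, or linear in $\bar z$.

The condition $p^\dagger z=0$ for all $z$ rules out the first two cases. So $f$ is a positive constant, which we absorb, and $p=\Omega^\dagger\bar z$ for some matrix $\Omega$. Now $p^\dagger z=z^T\Omega z=0$ makes $\Omega$ antisymmetric, and $\tr R=|z|^2$ makes it unitary. Since $y^\dagger R(x)y=|x^T\Omega y|^2$, we arrive at
\be
\label{usp}
V_4=\frac\lambda2(\Phi^\dagger\Phi)^2+\rho\sum_{a<b}|\Phi_a\!\cdot\!\Phi_b|^2+\sigma\Big|\sum_{a<b}\Omega_{ab}\,\Phi_a\!\cdot\!\Phi_b\Big|^2\ ,
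\ee
with $\sigma=0$ for odd $N$. Conversely, for this potential $K_z$ has the constant eigenvalues $\lambda+\rho$ and $\lambda+\rho+\sigma$.

\subsection{Symmetries for Alignment}

For $\sigma=0$, Eq.~(\ref{usp}) is invariant under $U(N)$. For $\sigma\ne0$ it is invariant under the group $USp(N)$ of unitary matrices with $U^T\Omega U=\Omega$.\footnote{This subgroup of $SU(N)$ differs from the custodial group $Sp(2N)\supset U(N)$ of Ref.~\cite{P}, which corresponds to $\rho=\sigma=0$.} Both groups are transitive on unit vectors $z$. They therefore \emph{enforce} natural alignment, in the sense that every invariant quartic potential has constant $\lambda(z)$.

To see that there are no other continuous possibilities, let $G$ be a compact group of family transformations, possibly extended by generalized CP transformations, that enforces natural alignment. We include the hypercharge phases in $G$, assume $\dim G>1$, and denote the identity component by $G_0$. Let $X_i$ be an orthonormal basis of the traceless Hermitian generators. The quartic $\sum_i(\Phi^\dagger X_i\Phi)^2$ is invariant, so
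\be
\label{cas}
\sum_i(z^\dagger X_iz)^2=c>0\qquad\mbox{for all unit }z\ .
\ee
Equivalently, $\sum_iX_i\otimes X_i=c$ on ${\rm Sym}^2\C^N$.

Suppose that $\C^N=W\oplus W'$ were a nontrivial orthogonal $G_0$-invariant splitting. The trace over $W\otimes W'\subset{\rm Sym}^2\C^N$ would give
\be
c\,\dim W\dim W'=\sum_i\tr_WX_i\,\tr_{W'}X_i=-\sum_i(\tr_WX_i)^2\le0\ ,
\ee
a contradiction. Hence $G_0$ acts irreducibly.

Let $\nu$ be the highest weight with respect to the $X_i$, identified with a Cartan element through the trace form. Define $m(z)=\sum_i(z^\dagger X_iz)X_i$. By Eq.~(\ref{cas}), $\tr m^2=z^\dagger mz=c$. A highest weight vector has $m=\nu$, so $|\nu|^2=c$. Given any $z$, act with $G_0$ to bring $m(z)$ into the dominant Weyl chamber. Its eigenvalues are $\langle\nu',m\rangle\le|\nu||m|=c$, where $\nu'$ runs over the weights. Equality requires $\nu'=m$, and the only dominant weight of length $|\nu|$ is $\nu$. Since $z^\dagger mz=c$, the vector $z$ is now a highest weight vector.

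Thus $G_0$ is transitive on the unit sphere. By the classification of such groups \cite{spheres}, it is $U(N)$ or $USp(N)\cdot U(1)$. Transitivity also makes the spectrum of $K_z$ constant. Together with Sec.~\ref{sec:loop}, this establishes our main result. \emph{For any $N$ and any naturally aligned $V_4$, the following are equivalent:}
\begin{itemize}
\item[(N1)] The one-loop mixing (\ref{mix}) vanishes for all vacua and all large $M$.
\item[(N2)] $V_4$ has a continuous family symmetry, beyond hypercharge, that enforces natural alignment.
\item[(N3)] $V_4$ has the form (\ref{usp}).
\end{itemize}
Reference~\cite{P} required the symmetry to be large enough to diagonalize $Y$. It is enough that it can rotate one eigenvector of $Y$ into a fixed direction, and this is why $USp(N)$ appears here. Since $USp(2)=SU(2)$, the difference first shows up at $N=4$.

\subsection{The Symplectic Models}

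In the eigenbasis of $Y$, and up to a constant, the full potential is
\be
V=\frac\lambda2\Big(\Phi^\dagger\Phi-\frac{v^2}2\Big)^2+\sum_{a\ge2}m_a^2\,\Phi_a^\dagger\Phi_a+\rho\sum_{a<b}|\Phi_a\!\cdot\!\Phi_b|^2+\sigma\Big|\sum_{a<b}\Omega_{ab}\,\Phi_a\!\cdot\!\Phi_b\Big|^2 ,
\ee
where $\Omega$ is any antisymmetric unitary matrix. For $\rho,\sigma\ge0$ and $m_a^2>0$ every term is non-negative. The absolute minimum then lies along $\Phi_1$, however light the other scalars are. The neutral masses are $m_h=\sqrt\lambda\,v$ and $m_a$, and the charged mass matrix is
\be
({\cal M}_\pm^2)_{ab}=(m_a^2+\tfrac12\rho v^2)\delta_{ab}+\tfrac12\sigma v^2\,\Omega_{1a}^*\Omega_{1b}\ ,\qquad a,b\ge2\ .
\ee
Take $N\ge4$, $\sigma\neq0$ and distinct $m_a$. These models then have two notable properties.

First, they need no inert symmetry. A family symmetry of $V$ must commute with $Y$, so it has the form $\Phi_a\to e^{i\alpha_a}\Phi_a$. It must also preserve $\Omega$ up to a phase. Generically all off-diagonal entries of $\Omega$ are nonzero. Then $\alpha_a+\alpha_b$ is the same for all pairs, all $\alpha_a$ are equal, and only hypercharge survives. In particular, these models are not those of Ref.~\cite{P} in another basis.

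Second, for $N\ge6$ they can violate CP explicitly. Choose
\be
\Omega=\begin{pmatrix}0&U\\-U^T&0\end{pmatrix},\qquad U\in U(N/2)\ .
\ee
A generalized CP symmetry must preserve $Y$, so it is complex conjugation followed by a rephasing. It can preserve $V_4$ only if $\im(U_{11}U_{22}U_{12}^*U_{21}^*)=0$. As for the quark mixing matrix, this fails for generic $U$ when $N/2\ge3$.

The mass terms break $USp(N)$ only softly. In a mass-independent scheme, $V_4$ therefore keeps the form (\ref{usp}) at every scale, to all orders in the scalar and gauge couplings. Splittings among the $m_a$ can induce mixing only through finite loop corrections. Yukawa couplings break the symmetry, as they do the known ones, unless it is extended to the fermions; see Ref.~\cite{DEH} for a two-doublet construction. The running they induce generates a spread $\lambda_+-\lambda_-$, and Eq.~(\ref{Fbound}) then gives $|F_\perp|\le(\lambda_+-\lambda_-)/2$.

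\subsection{Renormalization Group Stability}

A weaker demand than (N1) is that only the running preserve natural alignment. Call a potential (\ref{nat}) \emph{RG stable} if its one-loop trajectory stays naturally aligned for all initial values of the gauge couplings $g,g'$.

The scalar part of the one-loop equation is $16\pi^2dV_4/d\ln Q=\frac12\tr(V_4'')^2$. At $x=z$, $y=0$, the neutral eigenvalues of $V_4''$ are $3\lambda$ once and $\lambda$ with multiplicity $2N-1$. The charged ones are $\lambda$ and those of $K_z$, each counted twice. Thus
\be
16\pi^2\frac{d\lambda(z)}{d\ln Q}=(2N+10)\lambda^2+2\tr K_z^2+(\mbox{gauge terms independent of }z)\ ,
\ee
and $\tr K_z^2$ must be independent of $z$ along the trajectory. The pure gauge term in $16\pi^2dK_z/d\ln Q$ is $\frac34(3g^4-2g^2g'^2+g'^4)\cdot1$, as for $\lambda_3$ in the 2HDM \cite{review}. The coefficient of $g^4$ in the derivative of $\tr K_z^2$ then shows that $\tr K_z$ is independent of $z$ too.

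Note that $K_z$ is $B+\lambda$ projected onto the subspace $z\wedge\C^N$. For $N=3$ these subspaces are all the planes in $\Lambda^2\C^3\cong\C^3$, so a constant trace forces $B\propto1$.

For $N=4$, identify $\Lambda^2\C^4$ with the complexified vector representation of $SO(6)$. The projector on $z\wedge\C^4$ is $(1+iI)/2$, where $I$ runs over the orthogonal complex structures of one orientation. Write $B+\lambda=\Sigma+i\Theta$, with $\Sigma$ real symmetric and $\Theta$ real antisymmetric. Then $2\tr K_z=\tr\Sigma-\tr I\Theta$. The matrices $I$ average to zero and span $so(6)$, so $\Theta=0$. In the eigenbasis of $\Sigma$, with eigenvalues $s_i$,
\be
4\tr K_z^2=\sum_is_i^2+\sum_{i\ne j}s_is_jI_{ij}^2\ .
\ee
Choose $I$ to pair the six axes, and compare two pairings that share one pair. This gives $(s_i-s_k)(s_j-s_l)=0$ for all distinct $i,j,k,l$, so at least five $s_i$ are equal. Hence $B$ is invariant under $Spin(5)=USp(4)$. The converse follows from the symmetry, so \emph{for $N\le4$, RG stability is also equivalent to (N1)--(N3)}.

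This last equivalence does not hold for all $N$, as the following example with $N=16$ shows. On $\mathbb F_4^4$, where $\mathbb F_4=\{0,1,\omega,\omega^2\}$, consider
\be
{\cal Q}(p)=p_1p_2+p_3^2+p_3p_4+\omega p_4^2\ ,\qquad q={\cal Q}+{\cal Q}^2\in\mathbb F_2\ .
\ee
The form ${\cal Q}$ vanishes on 51 nonzero vectors and takes each nonzero value 68 times, so $q=1$ on 136 vectors. Label the fourfold tensor products of Pauli matrices as $\Gamma_p$, with commutation signs given by the polar form of $q$. Let $H$ be the group of $\mathbb F_2$-linear maps preserving $q$ and the set ${\cal Q}=0$. It is transitive on the set $q=1$. Indeed, by Witt's theorem $O({\cal Q})$ is transitive on each of the sets ${\cal Q}=\omega$ and ${\cal Q}=\omega^2$, and $p\to(p_1^2,p_2^2,p_3^2+\omega p_4^2,p_4^2)$ exchanges them.

Every element of $H$ is induced by a unitary matrix that permutes the $\Gamma_p$ up to signs \cite{Clifford}. All such matrices form a group $G$, which contains the $\Gamma_p$ and is finite modulo phases. The operators $(-1)^{q(p)}\Gamma_p\otimes\Gamma_p$ form the regular representation of $\mathbb F_2^8$. If $\psi$ is their invariant vector, their joint eigenvectors are $(\Gamma_r\otimes1)\psi$, with exchange parity $(-1)^{q(r)}$ relative to $\psi$. By counting dimensions, those with $q(r)=1$ span ${\rm Sym}^2\C^{16}$. They carry distinct characters and are permuted transitively, so $G$ is irreducible on this space, and Schur's lemma gives $T\propto1$. The $G$-invariant potential
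\be
V_4=(\Phi^\dagger\Phi)^2+\sum_{p\ne0,\ {\cal Q}(p)=0}(\Phi^\dagger\Gamma_p\Phi)^2
\ee
is therefore naturally aligned and RG stable. It has rank 51 as a quadratic form in the traceless bilinears. These decompose as ${\bf119}\oplus{\bf136}$ under $USp(16)$, so the potential is not of the form (\ref{usp}). Natural alignment can thus also be protected by a purely discrete symmetry.

\section{Alignment in Supersymmetry}
\label{sec:susy}

Condition (C) also simplifies the supersymmetric case. We take real parameters and heavy superpartners. In the effective 2HDM quartic couplings we keep the tree-level terms and the corrections of order $h_t^4\alpha_s^k$, for all $k\ge0$. The NMSSM coupling $\lambda_S$ is included at tree level, in the heavy-singlet limit of Ref.~\cite{CLSW}. The MSSM corresponds to $\lambda_S=0$.

At these orders the Higgs fields are backgrounds for the colored particles. As in the two-loop calculation of Ref.~\cite{DSZ}, they enter only through $h_tx_2$ and $h_t(A_tx_2-\mu x_1)$. The correction to $V_4$ is homogeneous of degree four in these two quantities, so
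\be
\label{susyl}
\lambda(\beta)=\frac{m_Z^2}{v^2}c_{2\beta}^2+\frac{\lambda_S^2}2s_{2\beta}^2+s_\beta^4f(X_t)\ ,\qquad X_t=A_t-\mu\cot\beta\ .
\ee
The function $f$ may depend in any way on $h_t$, $\alpha_s$, the renormalization scale and the squark and gluino masses, but it has no other dependence on $\beta$. CP invariance makes $\lambda$ stationary in the phase $\xi$, so (C) reduces to $d\lambda/d\beta=0$, or
\be
4s_{2\beta}c_{2\beta}\left(\frac{\lambda_S^2}2-\frac{m_Z^2}{v^2}\right)+4s_\beta^3c_\beta f+\mu s_\beta^2f'=0\ .
\ee
Multiplying by $v^2s_\beta^2$, and eliminating $f$ in favor of $m_h^2=\lambda v^2$, we obtain
\be
\label{susy}
\mu\,\frac{\partial m_h^2}{\partial X_t}=-2s_{2\beta}\left(m_h^2-m_Z^2c_{2\beta}-\lambda_S^2v^2s_\beta^2\right),
\ee
with the derivative taken at fixed $\beta$ and $h_t$.

The value of $\tan\beta$ at alignment is thus fixed by the Higgs mass and its slope in $X_t$, to all orders in $\alpha_s$ and for arbitrary stop and gluino masses. With the one-loop $f$ for degenerate stops, Eq.~(\ref{susy}) reduces to the MSSM condition of Refs.~\cite{CHLSW,HHS}. For $\mu=0$ it gives the NMSSM condition of Refs.~\cite{CLSW,CHLSW}. In the MSSM the right-hand side cannot vanish for $0<\beta<\pi/2$, because $m_h>m_Z$. QCD corrections therefore never permit alignment at $\mu=0$, nor at the value of $X_t$ that maximizes $m_h$.

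\section{Conclusions}
\label{sec:concl}

We have extended the conditions for alignment without decoupling to any number of doublets with arbitrary couplings, and analyzed their solutions. Aligned directions always exist, and their number obeys Eq.~(\ref{count}). Each is the absolute minimum under the weak-scale condition (\ref{stab}). Away from them, the mixing obeys the optimal bound (\ref{dep}). In supersymmetric models the same approach leads to Eq.~(\ref{susy}).

For arbitrary complex mass parameters, natural alignment at tree level is equivalent to Eq.~(\ref{nat}). Requiring a protecting continuous symmetry, or vanishing one-loop mixing with degenerate neutral scalars, singles out Eq.~(\ref{usp}). The symplectic models show that symmetry-protected alignment needs neither an inert parity nor CP conservation in the scalar potential.

Several questions remain. We have not classified the RG-stable potentials for $N\ge5$, nor the potentials that are aligned only for real mass parameters, to which $SO(N)\times{\rm CP}$ belongs. A realistic Yukawa sector for the $USp(4)$ model has also still to be constructed.

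\end{document}
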